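# Minimax Regret of Single-Index Bandits: All Margin Exponents and a New Phase for Rough Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study contextual bandits in which the mean reward of each arm is a $\beta$-Hölder function of an arm-specific projection of a $d$-dimensional context, under a margin condition with exponent $\alpha$. Over the class introduced by Ma and Cai, we construct a policy whose regret is, up to a factor $\log^4 n$, at most
$$n^{1-\frac{(1+\alpha)\beta}{2\beta+1}}+n(d/n)^{\kappa}+d,\qquad \kappa=\max\Big\{\frac{(1+\alpha)(\beta\wedge1)}{2},\ \frac12+\frac{\alpha(\beta\wedge1)}{4}\Big\},$$
for all $\alpha\ge0$, $\beta>0$ and $2\le d\le n$. For $\beta\ge1$ we prove a lower bound that matches up to logarithmic factors for every $\alpha$ and $d$, which closes the range they left open. For $\beta<1$ we prove one when $\alpha\beta\le1$ and $d\gtrsim\log^3n$; here the second expression in $\kappa$ is a new phase. In fixed dimension, we determine the minimax regret up to constants when $\beta>1/2$ and $\alpha<1+1/\beta$. We also identify exactly the pairs $(\alpha,\beta)$ for which the one-dimensional rate fails in some fixed dimension.

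## 1. Introduction

Nonparametric contextual bandits allow flexible reward functions, but their regret deteriorates quickly with the dimension of the context. A single-index model avoids this by letting each reward depend on one unknown projection of the context. The question is then how much it costs to learn the projections while making decisions.

At time $t=1,\dots,n$, a learner observes $X_t\in\mathbb R^d$, pulls an arm $\pi_t\in[K]$ and receives $Y_t=Y_t^{(\pi_t)}$. The vectors $(X_t,Y_t^{(1)},\dots,Y_t^{(K)})$ are i.i.d., and
$$g_k(x)=\mathbb E[Y^{(k)}\mid X=x]=f_k(v_k^\top x)$$
with unknown links $f_k$ and indices $v_k$. With $\Delta_k=\max_jg_j-g_k$, the regret is $\mathsf{Reg}(\pi)=\mathbb E\sum_{t\le n}\Delta_{\pi_t}(X_t)$. Throughout, we write
$$\beta_*=\beta\wedge1,\qquad \gamma=\frac{(1+\alpha)\beta}{2\beta+1},\qquad \mathcal R(n,d)=n^{1-\gamma}+n(d/n)^\kappa+d .$$

Ma and Cai [15] introduced a class of such problems with rank-monotone responses. They proved a regret bound of order $\mathcal R(n,d)$, up to logarithmic factors, when $\beta\ge1$, and when $\beta<1$ and $d\lesssim n^{(2\beta-1)/(2\beta+1)}$. The last condition excludes every $\beta<1/2$. Their lower bounds require $\alpha\beta\le1$ or $\alpha=1\le\beta$, and they pose the range $1/\beta<\alpha<1$ as an open problem. We work over the same class.

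### 1.1 Main contribution

- *All margin exponents.* The lower bound $n^{1-\gamma}+d$ holds for every $\alpha$, $\beta$ and $d\ge2$. For $\beta\ge1$, the minimax regret is $\mathcal R(n,d)$ up to logarithmic factors, with no restriction on $\alpha$ or $d\le n$.

- *Rough links.* Our upper bound holds for every $\beta>0$ and $d\le n$. Its form has a simple explanation. Ranks determine the indices to accuracy $\sqrt{d/n}$, and hence the rewards to accuracy $\delta=(d/n)^{\beta_*/2}$. About $n\delta^\alpha$ decisions remain in doubt. Guessing on them costs $n\delta^{1+\alpha}$, while using them to refine the indices costs $\sqrt{dn\delta^\alpha}$. The term $n(d/n)^\kappa$ is the smaller of the two. Refinement wins when $\beta(2+\alpha)<2$, and we prove a matching lower bound for $\alpha\beta\le1$ and $d\gtrsim\log^3n$.

- *Fixed dimension.* For $\beta>1/2$ and $\gamma<1$, the minimax regret is of exact order $n^{1-\gamma}$. The one-dimensional rate fails by a power of $n$ in some fixed dimension if and only if $\beta<1/2$ and $2/(3-2\beta)<\alpha\beta<2-\beta$.

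The bounds do not match everywhere for $\beta<1$. Section 6 states what remains.

### 1.2 Related literature

Regret under smoothness and margin conditions was studied in [17, 16, 13], following the classification theory of [5]. Other single-index bandit models have a shared index [4, 14, 7], a shared link [3], links in a reproducing kernel Hilbert space [2], or several shared indices [8]. The closest work is [15].

From [15] we take the combination of maximum rank correlation [11] with local polynomials, the preselection of arms, and the idea of perturbing means without changing ranks. Searching over a grid of indices appears in [10]. Our selection rule adapts pairwise comparisons of the kind described in [6]. The eigenvalue check in the local polynomial fit is from [5], and scale-dependent confidence levels are used in [16]. Two of our lower bounds use star configurations, whose role in active learning and contextual bandits was identified in [12, 9].

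### 1.3 Organization

Section 2 defines the class. Section 3 gives three regression lemmas and Section 4 gives the policy. Section 5 states the regret bounds, and Section 6 discusses open cases. The proofs are in the Appendix.

### 1.4 Notation

Constants $c,C>0$ may change from line to line. They depend on $\alpha,\beta,K$ and the constants of the class, but never on $n$ or $d$. We write $X=(X_1,\widetilde X)$, and $P_X$ and $\mathcal X$ for the law and support of $X$. The largest integer strictly below $\beta$ is $\lfloor\beta\rfloor$.

## 2. Bandits with Single-Index Rewards

The number of arms $K\ge2$ is fixed. The indices lie in $\mathcal V=\{v:v_1=1,\ \|v\|_2\le C_v\}$. The links map $\mathbb R$ to $[0,1]$ and are $\beta$-Hölder with constant $L$; when $\beta\ge1$ they are also $L$-Lipschitz.

Put $U_k=v_k^\top X$ and $\mathcal Q_k=\{x\in\mathcal X:\Delta_k(x)=0\}$. Let $\Delta(x)$ be the smallest positive $\Delta_k(x)$, or $0$ if there is none. A set $A\subset\mathbb R$ is *$(c_0,r_0,r_1)$-regular* if $\mathsf{Leb}(A\cap[u-r,u+r])\ge2c_0r$ for all $u\in A$ and $r_1<r\le r_0$. The following conditions are imposed for every arm $k$.

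**Assumption 2.1 (Response).** The law of $Y^{(k)}$ given $X$ depends only on $U_k$, and $Y^{(k)}-g_k(X)$ is conditionally sub-Gaussian with a fixed constant. For independent copies, the concordance
$$\psi_k(a,b)=\tfrac12\mathbb E[\operatorname{sgn}(Y-Y')\mid U_k=a,\,U_k'=b]$$
is nonnegative for $a\ge b$. It is at least $c_f(a-b)$ when $a,b$ are in the support and $0\le a-b\le r_f$.

**Assumption 2.2 (Design).**

(a) $\|u^\top X\|_{\psi_2}\le C_\psi$ for unit vectors $u$, and $X_1$ given $\widetilde X$ has density at most $C_\mu$.

(b) $U_k$ has $(c_0,r_0,0)$-regular support, on which its density lies in $[\underline\mu,\overline\mu]$.

(c) Both under $P_X$ and under $P_X(\cdot\mid\mathcal Q_k)$, we have $\operatorname{Cov}(\widetilde X)\succeq c_XI$, and $U_k$ given $\widetilde X$ has density at least $\mu_1$ on a fixed interval of length $\ell_1$.

**Assumption 2.3 (Decision regions).**

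(a) $\mathbb P(X\in\mathcal Q_k\mid\widetilde X,Y^{(k)})\ge p_0$.

(b) For $n^{-\beta/(2\beta+1)}\le\delta\le\delta_1$, the set $\{v_k^\top x:x\in\mathcal X,\ \Delta_k(x)\le\delta\}$ is $(c_0,c_m\delta^{1/\beta},c_mn^{-1/(2\beta+1)})$-regular. On this set, the density of $U_k$ given $\Delta_k(X)\le\delta$ is at least $\mu_m$.

**Assumption 2.4 (Margin).** $\mathbb P(0<\Delta(X)\le\delta)\le C_\alpha\delta^\alpha$ for $\delta\le\delta_0$.

We denote the resulting class by $\mathcal P$ and put $R^*(n,d)=\inf_\pi\sup_{\mathcal P}\mathsf{Reg}(\pi)$. This is the class of [15, Definition 4.3 and Assumption 7.1]. That paper also allows a total variation perturbation of $P_X$ of size $n^{-2}$, which changes any regret by at most $1$. In fixed dimension it takes $X$ bounded, and our fixed-dimensional lower bounds use bounded designs.

## 3. Single-Index Regression under Bandit Sampling

Fix an arm $k$. A *batch* consists of $N\le2n$ rounds in which arm $k$ is pulled with probability $p(X_t)$, for a function $p$ fixed beforehand. Our policy may wrongly discard an arm on a small set $E$ of contexts, so the estimators must tolerate such a set. Let $\mathcal G$ be an $n^{-2}$-net of $\mathcal V$ with $\log|\mathcal G|\le Cd\log n$. We take $n$ larger than a constant.

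### 3.1 Maximum rank correlation

Let $\widehat v$ maximize $\sum\operatorname{sgn}(Y_s-Y_t)\operatorname{sgn}(u^\top(X_s-X_t))$ over $u\in\mathcal G$. The sum runs over pairs of rounds in which arm $k$ was pulled.

**Lemma 3.1.** *There is a constant $c_*>0$ with the following property. If $p\ge1/K$ on $\mathcal Q_k\setminus E$ and $P_X(E)\le c_*$, then $\|\widehat v-v_k\|_2\le C\sqrt{d\log n/N}$ with probability at least $1-n^{-5}$.*

### 3.2 Local polynomials with abstention

Given an accuracy $\tau\le1$, put $h=c_h\tau^{1/\beta}$ and $\xi(\tau)=c_\xi\tau^{1/\beta_*}$. For $u\in\mathcal V$ and a context $x$, let $W$ be the set of pulls of arm $k$ with $|u^\top(X_t-x)|\le h$. Define
$$\phi_t=\big((u^\top(X_t-x)/h)^i\big)_{i=0}^{\lfloor\beta\rfloor},\qquad \Sigma=\sum_{t\in W}\phi_t\phi_t^\top,\qquad G_u(x)=e_1^\top\Sigma^{-1}\sum_{t\in W}\phi_tY_t .$$
The estimator *abstains*, written $G_u(x)=\bot$, unless $\lambda_{\min}(\Sigma)\ge c_1Nh$ and $|W|\le4C_\mu Nh$.

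We call $u$ *$\xi$-accurate* if the set $\mathcal O=\{x:|(u-v_k)^\top x|>\xi\}$ has $P_X(\mathcal O)\le n^{-20}$. We also put
$$b_E(x)=P_X\big(x'\in E:\ |v_k^\top(x'-x)|\le h/2\big).$$

**Lemma 3.2.** *There are constants $c_1,c_2,c_h,c_\xi,C$ for which the following holds. Let $\epsilon=1$ or $n^{-\beta/(2\beta+1)}\le\epsilon\le\delta_1$, and let $\tau\le\epsilon$ satisfy $h>2c_mn^{-1/(2\beta+1)}$. Suppose that $u$ is $\xi(\tau)$-accurate, that $p\ge1/K$ on $\{\Delta_k\le\epsilon\}\setminus E$, and that $N\ge C\tau^{-2-1/\beta}\log(1/\zeta)$ for some $\zeta\le1/e$. Then for each $x\in\mathcal X\setminus\mathcal O$:*

*(a) $\mathbb P\big(G_u(x)\ne\bot,\ |G_u(x)-g_k(x)|>\tau\big)\le\zeta+2n^{-19}$.*

*(b) If $\Delta_k(x)\le\epsilon$ and $b_E(x)\le c_2h/2$, then $\mathbb P(G_u(x)=\bot)\le\zeta$.*

The density of $U_k$ is at most $C_\mu$. Fubini's theorem and Markov's inequality therefore give
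$$P_X(b_E>c_2h/2)\le(2C_\mu/c_2)\,P_X(E).\tag{1}$$

### 3.3 Selecting an index

Now regard the functions $G_u$, $u\in\mathcal G$, as fixed, and take a new batch with $p\ge1/K$ on a set $\Omega$. For $u,u'\in\mathcal G$ let
$$F^\pm_{u,u'}=\{x\in\Omega:\ G_u(x),G_{u'}(x)\ne\bot,\ \pm(G_{u'}(x)-G_u(x))>4\tau\}.$$
Let $W(F)$ be the set of pulls of arm $k$ with $X_t\in F$, and let $\Lambda=Cd\log n$ for a large $C$. We *accept* $u$ if
$$\Big|\sum_{t\in W(F)}(Y_t-G_u(X_t))\Big|\le\tfrac32\tau|W(F)|+\Lambda/\tau\qquad\text{for all }F=F^\pm_{u,u'},\ u'\in\mathcal G .$$
Among the accepted indices, $\widehat u$ is one that abstains at the fewest contexts of the batch lying in $\Omega$. If no index is accepted, $\widehat u$ is arbitrary. Write
$$\operatorname{err}_\tau(G)=P_X\big(x\in\Omega:\ G(x)=\bot\text{ or }|G(x)-g_k(x)|>\tau\big).$$

**Lemma 3.3.** *Suppose some $u^*\in\mathcal G$ satisfies $P_X(G_{u^*}\ne\bot,\ |G_{u^*}-g_k|>\tau)\le n^{-10}$. Then, with probability at least $1-n^{-5}$,*
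$$\operatorname{err}_{5\tau}(G_{\widehat u})\le5\operatorname{err}_\tau(G_{u^*})+\frac{Cd\log n}{N\tau^2}.$$

The last term involves only the size of the grid. The entropy of the links does not appear in it, and this is what makes the new phase attainable.

## 4. A Batched Policy with Index Selection

Let $\epsilon_j=\lambda^{-j}$ and $\tau_j=\epsilon_{j+1}/40$ for a large constant $\lambda\ge4\vee\delta_1^{-1}$.

**Algorithm 1 (one stage).** The inputs are a length $T$, pilot indices $\widehat v_k$ with nominal accuracy $\theta$, a resolution $\bar\epsilon$ and batch lengths $N_j$. Put $J=\min\{j\ge0:\epsilon_j\le\bar\epsilon\}$ and $\mathcal A_0(x)=\mathcal D_0(x)=[K]$. For $j=0,\dots,J-1$:

1. Play two batches of $N_j$ rounds, choosing uniformly from $\mathcal A_j(X_t)$.
2. For each arm, compute the functions $G_u$ with accuracy $\tau_j$ from the first batch.
   - If $\xi(\tau_j)\ge\theta$ (a *plug-in level*), set $\widehat g_k=G_{\widehat v_k}$.
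   - Otherwise (a *selection level*), set $\widehat g_k=G_{\widehat u}$, using the second batch and $\Omega=\{x:k\in\mathcal D_j(x)\}$.
3. Replace $\bot$ by $0$. With $\widehat\Delta_k(x)=\max_{i\in\mathcal D_j(x)}\widehat g_i(x)-\widehat g_k(x)$, set
$$\mathcal A_{j+1}(x)=\{k\in\mathcal D_j(x):\widehat\Delta_k(x)\le\tfrac32\epsilon_{j+1}\},\qquad \mathcal D_{j+1}(x)=\{k\in\mathcal D_j(x):\widehat\Delta_k(x)\le\tfrac12\epsilon_{j+1}\}.$$

In the remaining rounds of the stage, choose uniformly from $\mathcal A_J(X_t)$. From these rounds, compute new pilots as in Section 3.1.

**The policy $\widehat\pi$.** Stage $0$ samples uniformly for $T_0=\lceil C_\theta^2d\log^2n\rceil$ rounds and computes pilots. Stage $i\ge1$ runs Algorithm 1 with the latest pilots, $T=2^iT_0$, and
$$\theta=C_\theta\log n\sqrt{d/T},\qquad r=\theta^{2\kappa},\qquad \bar\epsilon=C_*\max\big\{(\log n/T)^{\frac{\beta}{2\beta+1}},\ r^{\frac1{1+\alpha}}\big\},$$
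$$N_j=\big\lceil C_N\epsilon_j^{-2-1/\beta}\log n+Tr\,\epsilon_j^{-1-\alpha}\big\rceil .$$
The policy stops at time $n$, so $T\le2n$ in each of these stages. The constants $\lambda,C_N,C_\theta,C_*$ are taken large, in this order.

**The policy $\widehat\pi'$, for $\gamma<1$.** Let $n'=n/(\log n)^{4/(1-\gamma)}$. Run those stages of $\widehat\pi$ whose length is at most $n'$. Then run one last stage with $T=n$, $\theta=C_\theta\log n\sqrt{d/n'}$, and
$$\bar\epsilon=C_*\max\{n^{-\frac\beta{2\beta+1}},\theta^{\beta_*}\},\qquad \zeta_j=e^{-1}(\bar\epsilon/\epsilon_j)^{2+\alpha},\qquad N_j=\lceil C_N\epsilon_j^{-2-1/\beta}\log(1/\zeta_j)\rceil .$$

## 5. Optimal Rates for the Regret

### 5.1 Regret upper bound

**Theorem 5.1.** *Let $\alpha\ge0$, $\beta>0$ and $2\le d\le n$.*

*(i) $\sup_{\mathcal P}\mathsf{Reg}(\widehat\pi)\le C(\log n)^4\,\mathcal R(n,d)$.*

*(ii) If $\gamma<1$, then*
$$\sup_{\mathcal P}\mathsf{Reg}(\widehat\pi')\le Cn^{1-\gamma}+C(\log n)^C\big\{n(d/n)^{(1+\alpha)\beta_*/2}+d\big\}.$$

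### 5.2 Regret lower bound

**Theorem 5.2.** *Fix $\alpha\ge0$, $\beta>0$, $L>0$ and $K\ge2$. The other constants of $\mathcal P$ can be chosen, independently of $n$ and $d$, so that the following hold for $2\le d\le n$.*

*(a) $R^*(n,d)\ge c\,(n^{1-\gamma}+d)$.*

*(b) If $\beta\ge1$ and $\alpha\le1$, then $R^*(n,d)\ge c\,n(d/n)^\kappa$.*

*(c) If $\beta<1$, $\alpha\beta\le1$ and $d\ge C\log^3n$, then $R^*(n,d)\ge c(\log n)^{-C}n(d/n)^\kappa$.*

*(d) If $\beta<1$ and $d\ge4$, then $R^*(n,d)\ge c\,n^{1-\kappa-C/d}$. The term $C/d$ can be dropped when $\beta(2+\alpha)\ge2$.*

The usual restriction $\alpha\beta\le1$ arises because a bump of height $\delta$ creates near-ties on a set of width $\delta^{1/\beta}$. With arm-specific indices, a second coordinate can break most of these ties. Contexts of constant total mass then cover the index range, while the near-ties have mass $\delta^\alpha$ for any $\alpha$.

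### 5.3 The phase diagram

**Corollary 5.3.** *Take the constants of Theorem 5.2.*

1. *$R^*(n,d)$ equals $\mathcal R(n,d)$ up to logarithmic factors in each of these cases:*
   - *$\beta\ge1$;*
   - *$\beta<1$ and $\alpha\beta\le1$, with $\beta\ge1/2$ or $d\ge C\log^3n$;*
   - *$\beta<1$ and $\alpha\beta\ge2-\beta$;*
   - *$d\lesssim n^{(1\wedge(2\beta-1))/(2\beta+1)}$.*
2. *If $d\to\infty$ and $d=n^{o(1)}$, then $R^*(n,d)=n^{o(1)}\mathcal R(n,d)$ for all $\alpha$ and $\beta$.*
3. *If $\beta>1/2$, $\alpha<1+1/\beta$ and $d\ge2$ is fixed, then $R^*(n,d)\asymp n^{1-\gamma}$.*
4. *If $\beta<1/2$ and $2/(3-2\beta)<\alpha\beta<2-\beta$, then $R^*(n,d)$ exceeds $n^{1-\gamma}\vee1$ by a power of $n$ in every sufficiently large fixed dimension. For all other $(\alpha,\beta)$, it equals $n^{1-\gamma}\vee1$ up to logarithmic factors in every fixed dimension $d\ge2$.*

*Proof.* If $\kappa\ge1$, the middle term of $\mathcal R$ is at most $d$. This covers $\alpha\ge1$ when $\beta\ge1$, and $\alpha\beta\ge2-\beta$ when $\beta<1$. If $d\lesssim n^{(1\wedge(2\beta-1))/(2\beta+1)}$, the middle term is $O(n^{1-\gamma})$. If $\beta\ge1/2$, then $\kappa\ge(1+\alpha)\beta_*/2\ge\gamma$, and the last inequality is strict for $\beta>1/2$. If $\beta<1/2$, then $\kappa\ge\gamma$ exactly when $\alpha\beta(3-2\beta)\le2$. Combine these facts with Theorems 5.1 and 5.2. ∎

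## 6. Discussion

Two cases with $\beta<1$ remain open. The first is $1<\alpha\beta<2-\beta$, when $d$ is a power of $n$ and the middle term of $\mathcal R$ dominates. There the instances behind Theorem 5.2(c) violate the margin condition at very small gaps. Removing the offending contexts makes the design itself informative about the index, and we do not know whether a policy can always exploit this. The second is the exact exponent in a given fixed dimension when $\beta<1/2$ and $2/(3-2\beta)<\alpha\beta<2-2\beta$. Our bounds determine it only up to $O(1/d)$.

We have not removed the logarithmic factors from the index terms. Our policies use the constants of the class, and their search over $\mathcal G$ takes time exponential in $d$.

## Appendix A. Proofs

We may assume that $n$ exceeds a constant. For smaller $n$, the regret is at most $n$, and $R^*\ge c$ by Section A.6.

### A.1 Proof of Lemma 3.1

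We drop the subscript $k$. Let $A$ be the indicator that the arm is pulled, and for two independent rounds put
$$H_u=AA'\operatorname{sgn}(Y-Y')\operatorname{sgn}(u^\top(X-X')),\qquad \Gamma(u)=\mathbb EH_u .$$
Write $w=u-v$, $a=v^\top(X-X')$ and $\omega=w^\top(X-X')$. Since $w_1=0$, the variable $\omega$ depends only on $\widetilde X$ and $\widetilde X'$. By Assumption 2.1,
$$\Gamma(v)-\Gamma(u)=4\,\mathbb E\big[p(X)p(X')\,|\psi(U,U')|\,\mathbb I\{a(a+\omega)<0\}\big].$$

*Curvature.* Given $X,X'\in\mathcal Q$, the second moment of $\omega$ is at least $2c_X\|w\|^2$ and its fourth moment is at most $C\|w\|^4$. Let $s=c\|w\|$, with $c$ so small that $s\le r_f\wedge\ell_1/2$. For small $c$, the Paley–Zygmund inequality shows that $|\omega|\ge s$ with conditional probability bounded below. Consider the event
$$F=\{X,X'\in\mathcal Q,\ \ |\omega|\ge s,\ \ -a\operatorname{sgn}\omega\in(s/2,s)\}.$$
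Given $\widetilde X,\widetilde X'$ and $X,X'\in\mathcal Q$, the last condition has probability at least $\mu_1^2\ell_1s/4$ by Assumption 2.2(c). Hence $\mathbb P(F)\ge c_3s$ for a constant $c_3$.

On the other hand, $\mathbb P(X\in E,\ |a|<s)\le2C_\mu sP_X(E)$. With $c_*=c_3/(8C_\mu)$, the part of $F$ where $X,X'\notin E$ thus has probability at least $c_3s/2$. On that part, $a(a+\omega)<0$, $|\psi|\ge c_fs/2$ and $p(X)p(X')\ge K^{-2}$. Therefore
$$\Gamma(v)-\Gamma(u)\ge c\|w\|^2 .$$

*Deviations.* Given the first round, with context $x$, the conditional mean of $|H_u-H_v|$ is at most
$$2\,\mathbb P\big(|v^\top(x-X')|\le|w^\top(x-X')|\big)\le4C_\mu\mathbb E|w^\top(x-X')| .$$
Thus $|\Gamma(u)-\Gamma(v)|\le C\|w\|$, and the first Hoeffding projection of $H_u-H_v$ has $\psi_2$-norm at most $C\|w\|$.

The second projection is bounded and completely degenerate. By [1, Proposition 2.3], an order-two U-statistic with such a kernel exceeds $Cy/N$ in absolute value with probability at most $Ce^{-y}$. Take $y=Cd\log n$ and a union bound. With probability at least $1-n^{-5}$, the U-statistic with kernel $H_u-H_v$ is within $C(\|w\|\sqrt{y/N}+y/N)$ of its mean for all $u\in\mathcal G$. Comparing $\widehat v$ with the grid point nearest to $v$ gives
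$$c\|\widehat v-v\|^2\le C\big(\|\widehat v-v\|\sqrt{y/N}+y/N+n^{-2}\big).$$
The lemma follows. ∎

### A.2 Proof of Lemma 3.2

Take $c_h\le r_0\wedge c_m$, $c_\xi\le c_h/4$ and $c_2=c_0\min\{\underline\mu,\,p_0\mu_m\}$. Then $\xi(\tau)\le h/4$.

*(b)* Assumption 2.3, or Assumption 2.2(b) when $\epsilon=1$, gives
$$P_X\big(x':\ \Delta_k(x')\le\epsilon,\ |v_k^\top(x'-x)|\le h/2\big)\ge c_2h .$$
Removing $E$ and $\mathcal O$ from this set leaves mass at least $c_2h/4$. Every remaining $x'$ satisfies $|u^\top(x'-x)|\le h$. So each round belongs to $W$ with probability at least $c_2h/(4K)$.

The density of $u^\top(X-x)/h$ is at most $C_\mu h$. By compactness, there is $\varsigma>0$ such that every polynomial of degree at most $\lfloor\beta\rfloor$ with unit coefficient vector has absolute value below $\varsigma$ on a subset of $[-1,1]$ of measure at most $c_2/(8KC_\mu)$. Hence $\mathbb E\Sigma\succeq2c_1Nh\,I$ with $c_1=\varsigma^2c_2/(16K)$. Also $\mathbb E|W|\le2C_\mu Nh$. Bernstein's inequality, applied to $|W|$ and to the entries of $\Sigma$, bounds the abstention probability by $Ce^{-cNh}\le\zeta$.

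*(a)* Except with probability $2n^{-19}$, no context of the batch lies in $\mathcal O$. Condition on the contexts and actions, and suppose $G_u(x)\neq\bot$. The weights $\omega_t=e_1^\top\Sigma^{-1}\phi_t$ reproduce polynomials of degree at most $\lfloor\beta\rfloor$, and they satisfy
$$\sum_t|\omega_t|\le C,\qquad \sum_t\omega_t^2=(\Sigma^{-1})_{11}\le(c_1Nh)^{-1}.$$
Replacing $v_k$ by $u$ changes $g_k$ by at most $L\xi(\tau)^{\beta_*}$ at $x$ and at each $X_t$. A Taylor expansion of $f_k$ at $u^\top x$ then bounds the bias by $CL(h^\beta+\xi(\tau)^{\beta_*})$. This is at most $\tau/2$ for small $c_h$ and $c_\xi$. The noise exceeds $\tau/2$ with probability at most $2e^{-cNh\tau^2}\le\zeta$. ∎

### A.3 Proof of Lemma 3.3

Let $a(u)=P_X(x\in\Omega:G_u(x)=\bot)$. By sub-Gaussian and Chernoff bounds and a union bound over $\mathcal G^2$, the following hold simultaneously with probability at least $1-n^{-5}$.

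- For every $F=F^\pm_{u,u'}$, we have $|\sum_{W(F)}(Y_t-g_k(X_t))|\le\frac\tau2|W(F)|+\Lambda/\tau$ and $NP_X(F)/K\le2|W(F)|+\Lambda$.
- For every $u$, the abstention count lies between $Na(u)/2-\Lambda$ and $2Na(u)+\Lambda$.
- At every context of the batch, $G_{u^*}$ abstains or is within $\tau$ of $g_k$.

On this event $u^*$ is accepted, so $a(\widehat u)\le4a(u^*)+4\Lambda/N$.

Let $F=F^\pm_{\widehat u,u^*}$. Then $\pm(g_k-G_{\widehat u})>3\tau$ at each context of the batch in $F$. Since $\widehat u$ is accepted,
$$3\tau|W(F)|\le2\tau|W(F)|+2\Lambda/\tau .$$
Hence $P_X(F)\le C\Lambda/(N\tau^2)$.

Finally, a point counted in $\operatorname{err}_{5\tau}(G_{\widehat u})$ is an abstention of $\widehat u$, is counted in $\operatorname{err}_\tau(G_{u^*})$, or lies in one of the two sets $F^\pm_{\widehat u,u^*}$. ∎

### A.4 Proof of Theorem 5.1

**Step 1: regret of one stage.** Call $x$ *good at level $j$* if
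$$\{k:\Delta_k(x)\le\epsilon_j/4\}\subset\mathcal D_j(x)\subset\{k:\Delta_k(x)\le\epsilon_j\}\subset\mathcal A_j(x)\subset\{k:\Delta_k(x)\le2\epsilon_j\}.$$
Let $E_j$ be the set of contexts that fail to be good at some level $i\le j$. Then $E_0=\emptyset$.

Suppose that $x\notin E_j$ and that $|\widehat g_k(x)-g_k(x)|\le5\tau_j=\epsilon_{j+1}/8$ for all $k\in\mathcal D_j(x)$. The set $\mathcal D_j(x)$ contains every arm with $\Delta_k(x)\le\epsilon_{j+1}$, and $|\widehat\Delta_k-\Delta_k|\le\epsilon_{j+1}/4$ on it. The update rule then gives $x\notin E_{j+1}$.

Let $M_j=\{0<\Delta\le2\epsilon_j\}$, so that $P_X(M_j)\le C\epsilon_j^\alpha$. The sets $\mathcal A_j(x)$ decrease in $j$. If $x$ is good at level $j$, every pull at $x$ from that level on costs at most $2\epsilon_j\mathbb I\{x\in M_j\}$. Hence the sum over the stage of the conditional expected regrets is at most
$$C\sum_{j<J}N_j\epsilon_j^{1+\alpha}+CT\bar\epsilon^{\,1+\alpha}+2T\sum_{j<J}\epsilon_jP_X(E_{j+1}\cap M_j).\tag{2}$$

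For $j<J$ we have $\epsilon_j>C_*n^{-\beta/(2\beta+1)}$. So, for large $C_*$, Lemma 3.2 applies with $\epsilon=\epsilon_j$, $\tau=\tau_j$ and $E=E_j$. In the stages of $\widehat\pi$, summing geometric series gives
$$2\sum_{j<J}N_j\le C\big(\bar\epsilon^{\,-2-1/\beta}\log n+Tr\bar\epsilon^{\,-1-\alpha}\big)\le T/2 .$$
In the last stage of $\widehat\pi'$, the same sum is at most $C\bar\epsilon^{\,-2-1/\beta}\le n/2$.

**Step 2: the mass of the errors.** Consider a stage of $\widehat\pi$ whose pilots are $\theta$-accurate, and put $e_j=P_X(E_j)$. Condition on the past at the start of level $j$. For arm $k$, let $u=\widehat v_k$ at a plug-in level, and let $u$ be the grid point nearest to $v_k$ at a selection level. In both cases $u$ is $\xi(\tau_j)$-accurate.

Apply Lemma 3.2 with $\zeta=n^{-19}$. Consider the set of $x$ that lie in $\mathcal O$ or at which one of the two events bounded in that lemma occurs. By Fubini's theorem and Markov's inequality, this set has mass at most $n^{-10}$, except with probability $Cn^{-9}$. A point of $\Omega=\{k\in\mathcal D_j\}$ outside $E_j$ satisfies $\Delta_k\le\epsilon_j$. So (1) yields
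$$\operatorname{err}_{\tau_j}(G_u)\le(1+2C_\mu/c_2)\,e_j+n^{-10}.$$
By Lemma 3.3 and Step 1, with probability at least $1-Cn^{-5}$,
$$e_{j+1}\le C_2e_j+Cn^{-10}+\frac{Cd\log n}{N_j\epsilon_j^2}\,\mathbb I\{j\text{ is a selection level}\}.\tag{3}$$
The constant $C_2\ge2$ does not depend on $\lambda$, so we may take $\lambda\ge2C_2$.

At a selection level, $\epsilon_j\le C\theta^{\beta_*}$ with $C$ independent of $C_*$. This cannot happen when $2\kappa=(1+\alpha)\beta_*$, because then $\epsilon_j>\bar\epsilon\ge C_*\theta^{\beta_*}$. At such a level we therefore have $r^2=\theta^{2+\alpha\beta_*}$, and
$$\frac{d\log n}{N_j\epsilon_j}\le\frac{d\log n}{Tr}\,\epsilon_j^\alpha\le\frac{C\theta^{2+\alpha\beta_*}}{r\log n}=\frac{Cr}{\log n}.$$
Multiplying (3) by $\epsilon_{j+1}$ gives $\epsilon_{j+1}e_{j+1}\le\frac12\epsilon_je_j+C(r/\log n+n^{-10})$. Hence
$$\epsilon_je_j\le C(r/\log n+n^{-10})\qquad\text{for all }j\le J.\tag{4}$$

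If $J=0$, then $e_J=0$. Otherwise $\epsilon_J\ge\bar\epsilon/\lambda\ge(r\vee n^{-1})/\lambda$, and (4) gives $e_J\le C/\log n\le c_*$. Outside $E_J$, the set $\mathcal A_J$ contains every optimal arm. Lemma 3.1 thus applies to the final part of the stage, which has at least $T/2$ rounds. By Assumption 2.2(a), the new pilots are $C\log n\sqrt{d/T}$-accurate. This suffices for the next stage when $C_\theta$ is large.

Stage $0$ starts the induction. The failure events at all levels and stages have total probability $O(n^{-4})$ and contribute $O(1)$ to the regret.

**Step 3: proof of (i).** Insert (4) into (2). Since $J\le C\log n$ and $\epsilon_j\ge T^{-\beta/(2\beta+1)}$ for $j<J$, a stage costs at most
$$C\Big(\log n\sum_{j<J}\epsilon_j^{\alpha-1-1/\beta}+Tr\log n+T(\log n/T)^\gamma+1\Big)\le C\log^2n\,(1+T^{1-\gamma})+CTr\log n.\tag{5}$$
If $\kappa\le1$, then $Tr\le Cn(d/n)^\kappa\log^2n$. If $\kappa>1$, then $Tr\le T\theta^2\le Cd\log^2n$. There are $O(\log n)$ stages, and stage $0$ costs at most $T_0$. This proves (i).

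**Step 4: proof of (ii).** If $T_0>n'$, then $n\le Cd(\log n)^C$ and the bound is trivial. Otherwise, (5) and the choice of $n'$ bound the cost of the initial stages by
$$Cn^{1-\gamma}+C\log^4n\,\{n(d/n)^\kappa+d\}.$$
These stages deliver $\theta$-accurate pilots with probability $1-O(n^{-4})$. Condition on such pilots. Every level of the last stage is a plug-in level.

Let $\mathcal O$ now be the union of the exceptional sets of the $K$ pilots, and put
$$\rho_j=\sup_{x\in\mathcal X\setminus\mathcal O}\mathbb P(x\in E_j).$$
Fubini's theorem gives $\mathbb E\,b_{E_j}(x)\le C_\mu h\rho_j+Kn^{-20}$. Markov's inequality, Lemma 3.2 with $\zeta=\zeta_j$, and Step 1 then give
$$\rho_{j+1}\le C_2\rho_j+C(\zeta_j+n^{-19}),$$
after enlarging $C_2$ independently of $\lambda$. We have $\zeta_{j+1}\ge2C_2\zeta_j$ and $C_2^j\le1/\epsilon_j\le n$. It follows that $\rho_{j+1}\le C(\zeta_j+n^{-18})$.

The expectation of the last term in (2) is therefore at most
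$$Cn\sum_{j<J}\epsilon_j^{1+\alpha}\zeta_j+C\le Cn\bar\epsilon^{\,1+\alpha}+C .$$
Since $\alpha<1+1/\beta$, the first term in (2) is at most
$$C\sum_{j<J}\epsilon_j^{\alpha-1-1/\beta}\log(e\epsilon_j/\bar\epsilon)\le C\bar\epsilon^{\,\alpha-1-1/\beta}\le Cn^{1-\gamma}.$$
Finally, $n\bar\epsilon^{\,1+\alpha}\le Cn^{1-\gamma}+Cn\theta^{(1+\alpha)\beta_*}$. This proves (ii). ∎

### A.5 A family of instances in $\mathcal P$

All parts of Theorem 5.2 use one construction. Write $X=(X_1,X_2,Z)$ with $Z\in\mathbb R^D$ and $D=d-2$. Let $B_i(r)=[20i-r,\,20i+r]$ for $i=0,\dots,K$. We call $B_i(5)$ *zone $i$*.

**Links and indices.** Choose smooth nondecreasing functions $F_k$, bounded and with bounded derivatives, such that:

- $F_k'\ge1/2$ on $[-5,20K+5]$;
- $F_k(u)=u+3$ on zone $k$, and also on zone $0$ if $k\le2$;
- $F_k(u)=u$ on all other zones.

For a small constant $\sigma$, set
$$f_k=\tfrac7{16}+\sigma F_k+\chi\,\mathbb I\{k=1\},\qquad v_1=(1,0,w),\quad v_2=(1,1,w'),\quad v_k=(1,0,0)\ \ (k\ge3).$$
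Here $\|w\|\le1$ and $w'\in\{0,w\}$. The perturbation $\chi$ is supported in $[-4,4]$, satisfies $|\chi|\le\sigma/2$, and belongs to the smoothness class with constant $L/2$. When we specify $\chi$ only on $[-2,2]$, it is extended using a fixed smooth cutoff.

**Responses.** The reward $Y^{(k)}$ takes the values $0,\frac14,\frac12,1$ with probabilities
$$\tfrac14-s+\varphi,\qquad \tfrac14+s-\varphi,\qquad \tfrac14-s-\varphi,\qquad \tfrac14+s+\varphi,$$
where $s=\frac43\sigma F_k(U_k)$ and $\varphi=4\chi(U_k)\mathbb I\{k=1\}$. The mean is $\frac7{16}+\frac34s+\frac14\varphi=f_k(U_k)$.

For independent draws with parameters $(s,\varphi)$ and $(s',\varphi')$, direct expansion gives $\mathbb E\operatorname{sgn}(Y-Y')=s-s'$. So Assumption 2.1 holds whatever $\chi$ is. For small $\sigma$ all four probabilities are at least $1/8$. The Kullback–Leibler divergence between two such laws is then at most $C\{(s-s')^2+(\varphi-\varphi')^2\}$.

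**Design.** Fix a set $\mathcal T\subset[-1,1]$ and a number $q\le\frac12\wedge\mathsf{Leb}(\mathcal T)$. The law $P_X$ is the equal mixture of three components, in each of which $X_1$, $X_2$ and $Z$ are independent.

1. $Z=0$, $X_2$ is a random sign, and $X_1$ is uniform on $\bigcup_{i\ge0}B_i(4)$.
2. $Z\sim\nu$, $X_2=0$, and $X_1$ is uniform on $\bigcup_{i\ge1}B_i(2)$.
3. $Z\sim\nu'$ and $X_2=0$. With probability $q$, $X_1$ is uniform on $\mathcal T$, and we call $X$ a *test context*. Otherwise $X_1$ is as in component 2.

The law $\nu$ is that of a standard Rademacher or Gaussian vector, conditioned on a symmetric event $\Xi$. This event has probability at least $1-10^{-3}$, and $|w^\top Z|\le1$ on it. We take $\nu'=\nu$, except in Section A.9, where $\nu'$ is supported on the unit sphere.

**Verification.** If $X_1$ is in zone $k\ge1$, the $K$ index values lie in that zone and differ by at most $1$. So arm $k$ leads by at least $2\sigma$. In zone $0$, arm 2 leads every arm $k\ge3$ by at least $2\sigma$. Under component 1 in zone $0$, arm 1 leads arm 2 by at least $\sigma/2$ if $X_2=-1$, and trails it by at least $\sigma/2$ if $X_2=1$. Take $\delta_0=\delta_1=\sigma/4$.

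Assumption 2.2(a) is immediate from the construction. Component 1 gives $U_k$ a density bounded below on a union of intervals of length at least $8$. This union contains all values of $U_k$ produced by the other components, which gives Assumption 2.2(b).

The same remains true after restricting to $\{\Delta_k\le\delta\}$ with $\delta\le\delta_1$. Indeed, component 1 then covers $B_k(4)$ and, for $k\le2$, also $[-3,4]$. The other components contribute only points of $B_k(3)$ and, for $k\le2$, of $[-2,2]$. This gives Assumption 2.3(b).

For every value of $\widetilde X$, the conditional density of $U_k$ is bounded below on $B_k(1)$, where arm $k$ is optimal. Since the response probabilities are also bounded below, Assumption 2.3(a) and the density conditions in Assumption 2.2(c) follow. A fourth-moment bound gives $\operatorname{Cov}_\nu(Z)\succeq I/2$, so $\operatorname{Cov}(\widetilde X)\succeq cI$. The law of $\widetilde X$ given $\mathcal Q_k$ dominates a constant multiple of its unconditional law, so the conditional covariance bound holds too.

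Only Assumption 2.4 remains to be checked in each case. It concerns only the test contexts, which have probability $q/3$. On them,
$$g_1-g_2=\sigma(w-w')^\top Z+\chi(X_1+w^\top Z).\tag{6}$$

### A.6 The term $n^{1-\gamma}$ in Theorem 5.2(a)

Let $w=w'=0$, with $\nu$ Rademacher. Put $m=\lceil n^{1/(2\beta+1)}\rceil$, $h=1/m$ and $\delta=ch^\beta$. Let $\phi$ be smooth, supported in $(-\frac12,\frac12)$, and equal to $1$ on $[-\frac14,\frac14]$. For $\omega\in\{\pm1\}^m$ set
$$\chi(u)=\delta\sum_{i=1}^m\omega_i\,\phi(u/h-i+\tfrac12).$$
Let $\mathcal T$ be the union of the $m$ plateaus, and let $q=\delta^\alpha/2$. The gap (6) equals $\pm\delta$, so Assumption 2.4 holds for every $\alpha$.

Flipping one $\omega_i$ changes the law of the history by at most $Cnh\delta^2\le Cc^2$ in divergence. For small $c$, the total variation distance is thus at most $1/2$. Take $\omega$ uniform. In each round, any policy then errs at a test context with conditional probability at least $1/4$. The regret is at least $nq\delta/12\ge cn^{1-\gamma}$.

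The same argument with $m=1$, applied to the first round only, gives $R^*\ge c$.

### A.7 The term $d$ in Theorem 5.2(a), and Theorem 5.2(b)

For bounded $d$, both claims follow from Section A.6, so let $D$ be large. Take $\chi=0$, $w'=0$, $\mathcal T=[-1,1]$ and Rademacher $Z$. Let $w$ be uniform on $\{\pm a\}^D$, and put $\eta=a\sqrt D$. The gap (6) is $\sigma w^\top Z$.

Let $P_0$ be the law of the history when $w=0$ and $Z$ is unconditioned. Over $n_1$ rounds, the mutual information between $w$ and the history satisfies
$$I\le\mathbb E_w\operatorname{KL}(P_w\|P_0)\le n_1\big(\log(1/\mathbb P(\Xi))+C\eta^2\big).\tag{7}$$
Suppose that $I\le D/200$. Let $\bar w$ be the posterior mean of $w$ before a round $t\le n_1$. The coordinates of $w$ are independent, so Pinsker's inequality gives $\mathbb E\|\bar w\|^2\le2a^2I\le\eta^2/100$.

Let $\varsigma\in[-1,1]$ be the probability of pulling arm 1 minus the probability of not pulling it, given the history and the context. At a test context the regret is at least $\frac\sigma2(|w^\top Z|-\varsigma\,w^\top Z)$. For an unconditioned Rademacher vector $Z$ independent of $w$ and the history, we have $\mathbb E|w^\top Z|\ge\eta/2$ and $\mathbb E[\varsigma\,w^\top Z]\le\mathbb E\|\bar w\|$. By the Cauchy–Schwarz inequality,
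$$\mathbb E\big[(|w^\top Z|-\varsigma\,w^\top Z)\,\mathbb I_\Xi\big]\ge\eta/2-\eta/10-2\eta\sqrt{10^{-3}}\ge\eta/4 .$$
The regret is therefore at least $cn_1q\eta$. We make two choices of the parameters.

*For (b),* take $n_1=n$, $a=c/\sqrt n$, $q=\eta^\alpha/2$ and $\Xi=\{|w^\top Z|\le1\}$. Then $\mathbb P(\Xi^c)\le\eta^2$, and (7) gives $I\le Cc^2D\le D/200$. Each value of $w^\top Z$ has probability at most $CD^{-1/2}$, and at most $Cy/a$ nonzero values lie in $[-y,y]$. So gaps in $(0,y]$ have probability at most $Cq\min\{1,y/\eta\}$, which is at most $Cy^\alpha$ since $\alpha\le1$. The regret is at least $cn\eta^{1+\alpha}$.

*For (a),* take $\eta=1/100$, $q=1/2$ and $\Xi=\{c\eta\le|w^\top Z|\le1\}$. For small $c$ and large $D$, we have $\mathbb P(\Xi^c)\le10^{-3}$. All gaps are bounded below by a constant, so Assumption 2.4 holds for every $\alpha$. If $n_1$ is the integer part of a small multiple of $D$, then (7) gives $I\le D/200$. The regret is at least $cd$. ∎

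### A.8 Proof of Theorem 5.2(c)

**Parameters.** Let $\ell$ be the integer part of $D/(16\log^3n)$. By hypothesis, $\ell$ exceeds a large constant. With small constants $c$, put
$$\eta^2=c\ell/n,\qquad b=2\sqrt{\log n},\qquad \eta'=\eta/b,\qquad \delta=c(\eta')^\beta,\qquad q=c\delta^\alpha/b^2,\qquad N=nq/b .$$
Up to logarithmic factors, $\min\{N\delta,\sqrt{N\ell}\}$ equals $n(d/n)^\kappa$. It suffices to prove that $R^*\ge c\min\{N\delta,\sqrt{N\ell}\}$. If $N\le C_3\ell$ for a large constant $C_3$, this follows from $R^*\ge cd$. So assume that $N>C_3\ell$.

Put $S=\max\{40,\sqrt{N\delta^2/\ell}\}$ and $\tau=\sqrt{2\log S}$, so that $1\le\tau\le b/2$. Let $m$ be the integer part of $c_4\min\{\ell/\delta^2,\,N/S\}$ for a small constant $c_4$, and let $M$ be the integer part of $mS/10$. For large $C_3$ and $n$, we have $m\ge2\ell$ and $M\ge4m$.

**Instances.** Let $w=w'$ be uniform on $\{\pm\eta/\sqrt D\}^D$. Let $Z$ be Gaussian, with $\Xi=\{|w^\top Z|\le b\eta,\ \|Z\|\le n\}$. Then $\mathbb P(\Xi^c)\le3n^{-2}$.

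On $[-2,2]$, let $\chi$ have period $4b\eta$. With $y_0=\tau\eta+2\eta'$, set
$$\chi(y)=\delta\operatorname{sgn}(y-y_0)\,\min\{1,\,|y-y_0|/\eta'\}^\beta\qquad\text{for }-b\eta\le y\le2b\eta,$$
and interpolate linearly on $[2b\eta,3b\eta]$. Its Hölder constant is at most $Cc$. Let $\mathcal T$ be the union of those intervals $4b\eta i+[0,\eta']$, $i\in\mathbb Z$, that lie in $[-1,1]$. Its measure is of order $b^{-2}$.

At a test context, $X_1$ modulo the period is uniform on $[0,\eta']$. So for $y<\delta$, gaps of size at most $y$ have probability at most $2q(y/\delta)^{1/\beta}\le Cy^\alpha$, because $\alpha\beta\le1$. Also $q\le\delta^\alpha$. Thus Assumption 2.4 holds.

Call a pull of arm 1 at a test context a *probe*. A probe is a *hit* if $w^\top Z>\tau\eta$. Any other probe has $\chi=-\delta$ and costs $\delta$. Let $\mathcal E$ be the event that, by time $n$, at least $m$ hits occur among the first $M$ probes. We show that $\mathcal E$ is unlikely.

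**The event $\mathcal E$ under a reference law.** Let $P_0$ be the law of the history under the instance with $w=w'=0$ and unconditioned $Z$. Draw $w$ from its prior independently of this history. Generate a standard Gaussian vector $Z_t$ for every round. The chi-square tail bound and a union bound show that, except with probability $n^\ell e^{-D/(8\tau^4)}\le e^{-\ell}$,
$$\Big\|\sum_{t\in A}Z_t\Big\|^2\le(1+\tau^{-2})\,\ell D\qquad\text{for every set $A$ of $\ell$ rounds.}$$

Condition on a history with this property. If $\ell$ given probes are all hits, then $w^\top\sum Z_t>\ell\tau\eta$. By Hoeffding's inequality in $w$, this has probability at most
$$\exp\Big(-\frac{\ell\tau^2}{2(1+\tau^{-2})}\Big)\le(\sqrt e/S)^\ell .$$
On $\mathcal E$, at least $\binom m\ell$ of the $\ell$-subsets of the first $M$ probes consist of hits. By Markov's inequality, $\mathcal E$ has conditional probability at most
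$$\binom M\ell\binom m\ell^{-1}(\sqrt e/S)^\ell\le\Big(\frac{2\sqrt e\,M}{mS}\Big)^\ell\le e^{-\ell}.$$
Hence $\mathcal E$ has reference probability at most $2e^{-\ell}$.

**Change of measure.** For fixed $w$, stop at the $m$-th hit or at time $n$, whichever comes first. The event $\mathcal E$ is determined by the stopped history. The response parameter $\varphi$ differs between $P_w$ and $P_0$ only at hits, and $s$ differs by at most $C|w^\top Z|$. By the chain rule, the divergence of the stopped $P_w$ from the stopped $P_0$ is at most
$$1+C(n\eta^2+m\delta^2)\le\ell/10 .$$
Averaging over $w$ and applying the data processing inequality shows that the true probability of $\mathcal E$ is at most
$$\frac{\ell/10+\log2}{\ell-\log2}\le\frac14 .$$

**Regret.** Call a test context *winning* if $w^\top Z\ge\tau\eta+3\eta'$. At such a context arm 1 leads by $\delta$, and any probe is a hit. Integrating the Gaussian density over $[\tau+3/b,\,\tau+4/b]$ shows that the number of winning contexts is binomial with mean $\mu\ge cN/S$. For small $c_4$ we have $\mu\ge4m$. With probability at least $3/4$, there are at least $\mu/2$ winning contexts.

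Suppose that this happens and that $\mathcal E$ fails; this has probability at least $1/2$. If there are fewer than $m$ hits in total, at least $\mu/4$ winning contexts are missed. Otherwise at least $M-m$ probes are not hits. Therefore
$$R^*\ge c\delta\min\{N/S,\,M\}\ge c\min\{N\delta/S,\ \ell S/\delta\}\ge c\min\{N\delta,\sqrt{N\ell}\}.\qquad∎$$

### A.9 Proof of Theorem 5.2(d)

Let $\rho=\frac12n^{-2/(D-1)}$. By volume comparison, the unit ball of $\mathbb R^{D-1}$ contains $n$ points at mutual distance at least $n^{-1/(D-1)}$. Lifting them to a hemisphere gives unit vectors $z_1,\dots,z_n\in\mathbb R^D$ with $z_i^\top z_j\le1-\rho$ for $i\ne j$. Put
$$a=c/\sqrt n,\qquad \delta=c(a\rho)^\beta,\qquad q=c\rho\delta^\alpha,\qquad S=\lceil\sqrt{nq\delta^2}\,\rceil\le n .$$
Let $\nu$ be unconditioned Rademacher, and let $\nu'$ be uniform on $z_1,\dots,z_S$. Instance $0$ has $w=w'=0$. For $1\le i\le S$, instance $i$ has $w=w'=az_i$. In all cases $|w^\top Z|\le a\sqrt D\le1$.

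On $[-2,2]$, let $\chi$ have period $4a$. It equals $-\delta$ on $[-a,\,a(1-\rho/2)]$ and $\delta$ on $[a,2a]$, and it is linear in between. Let $\mathcal T$ be the union of the intervals $4aj+[0,a\rho/2]$ that lie in $[-1,1]$. Under instance $i\ge1$, the gap (6) is $\delta$ if $Z=z_i$ and $-\delta$ otherwise. Under instance $0$ it is always $-\delta$. So Assumption 2.4 holds for every $\alpha$.

Let $\mu=nq/(3S)$ be the expected number of test contexts with $Z=z_i$, and let $N_i$ be the number of probes at these contexts. Suppose that the regret under instance $0$ is at most $c_5\min\{S/\delta,\ \mu\delta\}$ for a small constant $c_5$. That regret is at least $\delta\sum_i\mathbb E_0N_i$. So some $i$ satisfies $\mathbb E_0N_i\le c_5\min\{\delta^{-2},\mu\}$, and
$$\operatorname{KL}(P_0\|P_i)\le C(na^2+\delta^2\mathbb E_0N_i)\le1/8 .$$
The total variation distance is then at most $1/4$. The design is the same under both instances, so a round-by-round comparison gives $\mathbb E_iN_i\le\mathbb E_0N_i+\mu/4\le\mu/2$. The regret under instance $i$ is thus at least $\mu\delta/2$.

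In either case,
$$R^*\ge c\min\{S/\delta,\ nq\delta/S\}\ge c\min\{nq\delta,\sqrt{nq}\}\ge c\rho^Cn^{1-\kappa}\ge cn^{1-\kappa-C/d}.$$
If $\beta(2+\alpha)\ge2$, take $\rho=1$ instead. Then $nq\delta^2\le1$ and $S=1$, so a single unit vector suffices and no power of $n$ is lost. ∎
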